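\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\re}{\operatorname{Re}}

\title[Positive Sonine and product formulas]{Positive Sonine and product formulas for Bessel functions of arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J_k$ be the Bessel function of Dunkl type for an arbitrary root system and a multiplicity $k\geq 0$. We prove that along every ray of strictly positive multiplicities $k'$, the function $J_{k'}$ has a positive Sonine formula in terms of $J_k$ as soon as $k'$ is large enough. Thus the intertwiner $V_{k'}\circ V_k^{-1}$, which is known not to be positive for all $k'\geq k$, is eventually positive on invariant functions. We also prove that for every $k>0$, a product $J_k(a_1,\cdot\,)\cdots J_k(a_m,\cdot\,)$ is a positive mixture of the functions $J_k(b,\cdot\,)$ whenever no single point $a_j$ dominates the others. In particular, all convolution powers of all point measures are positive from some fixed exponent on. The thresholds do not depend on the points, and the representing measures are supported on the whole orbit polytope. The proof combines a central limit theorem which is uniform under exponential tilting with an inversion of the Dunkl transform on tubes over the faces of the Weyl chamber.
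\end{abstract}

\maketitle

\section{Introduction}

Consider a Euclidean space $(\fa,\langle\,\cdot\,,\cdot\,\rangle)$ of dimension $n$ and a reduced, not necessarily crystallographic root system $R\subset\fa$ with reflection group $W$. We choose positive roots $R_+$, denote by $C$ the corresponding closed chamber, and write $\alpha(x)=\langle\alpha,x\rangle$. Each multiplicity function $k\geq0$ on $R$ gives rise to Dunkl operators $T_\xi(k)$, an intertwining operator $V_k$, a Dunkl kernel $E_k$ and a Bessel function
$$ J_k(a,z)=\frac1{|W|}\sum_{w\in W}E_k(wa,z); $$
see \cite{D1,D2,O}. For special $k$, the $J_k(a,\cdot\,)$ are the spherical functions of a Cartan motion group. Two long-standing questions ask how much of the positivity in these geometric cases survives for general $k$.

The first concerns \emph{Sonine formulas}
\begin{equation}\label{sonine}
J_{k'}(a,z)=\int_\fa J_k(b,z)\,d\nu_a(b)\qquad(z\in\fa_{\mathbb C})
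\end{equation}
with probability measures $\nu_a$. Such measures exist for all $a\in\fa$ exactly if the restriction $\widetilde V_{k',k}$ of $V_{k'}\circ V_k^{-1}$ to $W$-invariant functions is positive. This holds for all $k'\geq k$ in rank one, by Sonine's classical integral, and for $k=0$, by R\"osler's theorem \cite{R1}. It was expected to hold for $k'\geq k$ in general, until R\"osler and Voit \cite{RV2} found counterexamples for the root system $B_n$. In \cite{RV3} the same authors obtained positive results for $B_n$ in which only the multiplicity on the roots $\pm e_i$ is raised. Their proofs use matrix cones and Jack polynomials. Apart from rank one and from pairs of geometric multiplicities, we know of no positive Sonine formula in the literature with $k'>k>0$ on all roots.

The second question concerns \emph{product formulas}
\begin{equation}\label{product}
J_k(a_1,z)\cdots J_k(a_m,z)=\int_\fa J_k(b,z)\,d\nu(b)\qquad (z\in\fa_{\mathbb C}).
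\end{equation}
For $m=2$, the positivity of $\nu$ is the problem of a hypergroup convolution on $C$; see \cite{R2}. It is known in rank one, in the geometric cases, and for three series of multiplicities of type $B$ \cite{R3}. In type $A$, formula \eqref{product} defines the addition of random matrices with general Dyson index $\beta=2k$, whose positivity is conjectured in \cite{GM}.

\medskip

We show that for every root system, both questions have an affirmative answer once a single parameter is large: the multiplicity $k'$ in the first case, and the effective number of factors in the second. Put $\omega_k(x)=\prod_{\alpha\in R_+}|\alpha(x)|^{2k_\alpha}$, and let $\co$ denote the convex hull.

\begin{theorem}\label{main}
For each root system $R$ and each $\Theta\geq1$ there is a number $N$ with the following property. Let $\kappa\geq1/\Theta$, and let $k,k'$ be multiplicities with
$$0\leq k\leq\Theta,\qquad \kappa\leq k'\leq\Theta\kappa.$$
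Suppose that $m\geq1$ and that $a_1,\ldots,a_m\in C$ satisfy
\begin{equation}\label{feller}
\kappa\sum_{j=1}^m\alpha(a_j)^2\,\geq\, N\max_{1\leq j\leq m}\alpha(a_j)^2\qquad\text{for all }\alpha\in R_+.
\end{equation}
Then there is a unique $W$-invariant probability measure $\nu$ on $\fa$ such that
$$ \prod_{j=1}^mJ_{k'}(a_j,z)=\int_\fa J_k(b,z)\,d\nu(b)\qquad(z\in\fa_{\mathbb C}).$$
Its support is the polytope $P=\co\bigl(W(a_1+\cdots+a_m)\bigr)$. If $P$ has interior points, then $d\nu=S\,\omega_k\,db$ with a continuous function $S$ which is strictly positive in the interior of $P$.
\end{theorem}

The cases $m=1$ and $k'=k$ read as follows.

\begin{corollary}\label{cor-sonine}
Let $k\geq0$ and $q>0$ be multiplicities on $R$. There is $\kappa_0$ such that for $k'=\kappa q$ with any real $\kappa\geq\kappa_0$, the Sonine formula \eqref{sonine} holds with probability measures $\nu_a$ for all $a\in\fa$. In other words, $\widetilde V_{k',k}$ is positive.
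\end{corollary}

\begin{corollary}\label{cor-product}
Let $k>0$ be a multiplicity on $R$. There is $m_0$ such that the product formula \eqref{product} holds with a probability measure $\nu$ for all $a_1,\ldots,a_m\in C$ with
$$\sum_j\alpha(a_j)^2\geq m_0\max_j\alpha(a_j)^2\qquad(\alpha\in R_+).$$
In particular, this applies to the powers $J_k(a,\cdot\,)^m$ for all $a\in\fa$ and all $m\geq m_0$.
\end{corollary}

If $W$ acts transitively on $R$, as in types $A$, $D$, $E$ and $H$, then Corollary \ref{cor-sonine} covers all sufficiently large $k'$. In type $A$, Corollary \ref{cor-product} says that for every $\beta>0$ and every matrix size, the $\beta$-sum of many comparable spectra is a genuine random spectrum. The product formula with two arbitrary factors is not settled by our method, and we do not determine the thresholds; see Remark \ref{limits}.

Condition \eqref{feller} is the negligibility condition of the central limit theorem, and it is easy to see why $\nu$ should be close to a Gaussian. The difficulty is to obtain exact positivity with one threshold for all points. One has to control $S(b)$ arbitrarily close to the faces of $P$ and to the walls of $C$, while the $a_j$ may approach the walls at unrelated rates. We use the saddle point method with exponential tilting \cite{Da}. A Euclidean positivity theorem of a similar kind, for large negative powers of hyperbolic polynomials, was recently obtained by Wei \cite{We}.

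Section \ref{basic} collects the required background. In Section \ref{single} we prove Gaussian estimates for $J_{k'}(a,x+\cdot\,)$ which are uniform in $a$ and $x$; at $x=0$, the Gaussian limit for $k'\to\infty$ is known from \cite{AM}. We start from the differential system for the Dunkl kernel along rays, which was used in \cite{RdJ,AT,L} and is interpreted as a Markov chain in \cite{JJLW}. Section \ref{tubes} provides a substitute for the contour shift in the inverse Dunkl transform. It is modelled on the role of Harish-Chandra series in the spherical Paley--Wiener theorem \cite[Ch.~IV]{Hel} and, like \cite{RdJ}, relies on asymptotic integration. Section \ref{criterion} contains a general positivity criterion, from which Theorem \ref{main} is deduced in Section \ref{final}.

\section{Basic facts on Dunkl kernels}\label{basic}

We normalize $|\alpha|^2=2$ for all roots, which does not affect the Dunkl operators
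$$T_\xi=T_\xi(k)=\partial_\xi+\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(\xi)}{\alpha(\,\cdot\,)}(1-\sigma_\alpha).$$
Here $\sigma_\alpha x=x-\alpha(x)\alpha$. The set of simple roots is denoted by $\Delta$. Unless stated otherwise, $c$ and $K$ are positive constants which depend only on $R$ and $\Theta$ and may change from line to line.

The kernel $E_k$ is entire and symmetric, and it satisfies $E_k(a,0)=1$ and
$$T_\xi E_k(a,\cdot\,)=\langle a,\xi\rangle E_k(a,\cdot\,),\quad E_k(wa,wz)=E_k(a,z),\quad E_k(ta,z)=E_k(a,tz).$$
It factorizes over the irreducible components of $R$, with an ordinary exponential on $R^\perp$. By \cite{R1}, for $a\in\fa$ the function $E_k(a,\cdot\,)$ is the Laplace transform of a probability measure on $\co(Wa)$. Hence $J_k(a,\cdot\,)$ is the Laplace transform of a $W$-invariant probability measure on this polytope, and
\begin{equation}\label{bound}
|E_k(a,z)|\leq\max_{w\in W}e^{\langle wa,\re z\rangle}.
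\end{equation}
Derivatives of order $j$ in $z$ obey the same bound with an extra factor $|a|^j$.

Let $\mathcal F_p$ be the space of all $f\in C^p(\fa)$ whose derivatives of order at most $p$ decay faster than any exponential. For $f\in\mathcal F_p$ the function
$$\mathcal Lf(z)=\int_\fa f(b)E_k(b,z)\,\omega_k(b)\,db$$
is entire. The $T_\xi$ map $\mathcal F_p$ to $\mathcal F_{p-1}$ and are skew-symmetric with respect to $\omega_k$. Therefore
\begin{equation}\label{Ldecay}
\mathcal Lf(x+iy)=O\bigl((1+|y|)^{-p}\bigr)\qquad\text{locally uniformly in }x\in\fa.
\end{equation}
Up to normalization, $\mathcal Lf(-iy)$ is the Dunkl transform of $f$. We shall use its $L^1$-inversion theorem and the identity
\begin{equation}\label{gauss}
\int_\fa e^{-|b|^2/2}E_k(b,z)\,\omega_k(b)\,db=c_k\,e^{\langle z,z\rangle/2},\qquad c_k=\int_\fa e^{-|b|^2/2}\omega_k(b)\,db;
\end{equation}
see \cite{dJ1}. We also need the Paley--Wiener theorem for balls \cite{dJ2}: the Dunkl transform and the Fourier transform map the smooth functions supported in a given ball around $0$ onto the same space.

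For $b\in\fa$, consider the following operators on $\mathbb C^W$-valued holomorphic functions of a regular variable $z\in\fa_{\mathbb C}$:
\begin{equation}\label{KZ}
(\nabla_\xi\Psi)_w=\partial_\xi\Psi_w+\langle wb,\xi\rangle\Psi_w+\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(\xi)}{\alpha(z)}\bigl(\Psi_w-\Psi_{\sigma_\alpha w}\bigr).
\end{equation}
They commute. For $b=0$ this is the integrability of the Knizhnik--Zamolodchikov connection \cite{O,DJO}. The terms of $[\nabla_\xi,\nabla_\eta]$ which contain $b$ cancel, because $\langle wb-\sigma_\alpha wb,\xi\rangle\,\alpha(\eta)$ is symmetric in $\xi$ and $\eta$.

Finally, for $a,x\in C$,
\begin{equation}\label{bruhat}
w\mapsto\langle a-wa,x\rangle\quad\text{is nondecreasing in the Bruhat order.}
\end{equation}
Indeed, if $\alpha\in R_+$ and $\sigma_\alpha w$ is shorter than $w$, then $\langle\sigma_\alpha wa-wa,x\rangle=-\alpha(wa)\alpha(x)\geq0$.

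\section{Uniform estimates for a single Bessel function}\label{single}

In this section $R$ is irreducible and spans $\fa$. Let $\kappa\geq1/\Theta$, let $q$ be a multiplicity with $1\leq q\leq\Theta$, and let $a\in C\setminus\{0\}$. We study
$$L(z)=J_{\kappa q}(\kappa a,z).$$
All constants are independent of $\kappa$, $q$, $a$ and the base point $x\in C$. The natural scale at $x$ is given by the norm
$$|z|_x^2=\sum_{\alpha\in R_+}\Bigl(\frac{\alpha(a)\,\alpha(z)}{1+\alpha(a)\,\alpha(x)}\Bigr)^2\qquad(z\in\fa).$$
It is nondegenerate, since the roots with $\alpha(a)\neq0$ span $\fa$ by irreducibility. Write $M(x)$ and $\Sigma(x)$ for the gradient and the Hessian of $\log L$ at $x$. Our aim is the following result.

\begin{proposition}\label{estimates}
Let $x\in C$ and $y,z\in\fa$.
\begin{enumerate}
\item[\rm(a)] $|L(x+iy)|\leq L(x)\,(1+|y|_x^2)^{-c\kappa}$.
\item[\rm(b)] $c\kappa|z|_x^2\leq\langle\Sigma(x)z,z\rangle\leq K\kappa|z|_x^2$.
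\item[\rm(c)] For $\rho,\varepsilon>0$ there is $\delta=\delta(R,\Theta,\rho,\varepsilon)>0$ such that $\kappa|z|_x^2\leq\rho^2$ and $|z|_x\leq\delta$ imply
$$\Bigl|\log\frac{L(x+z)}{L(x)}-\langle M(x),z\rangle-\frac12\langle\Sigma(x)z,z\rangle\Bigr|\leq\varepsilon\kappa|z|_x^2.$$
\end{enumerate}
\end{proposition}

Equip $\mathbb R^W$ with the inner product $(u,v)=|W|^{-1}\sum_wu_wv_w$ and the corresponding norm, so that $\mathbf 1=(1,\ldots,1)$ is a unit vector. Put $\gamma=\sum_{\alpha\in R_+}q_\alpha$ and
$$d_w(z)=\langle a-wa,z\rangle,\quad D(z)=\operatorname{diag}(d_w(z)),\quad (Qu)_w=\sum_{\alpha\in R_+}q_\alpha(u_w-u_{\sigma_\alpha w}).$$
The eigenvalue equation for the Dunkl kernel shows that the vector with components $u_w(s)=e^{-\kappa e^s\langle a,z\rangle}E_{\kappa q}(\kappa wa,e^sz)$ satisfies
\begin{equation}\label{ode}
u'=-\kappa H(s,z)u,\qquad H(s,z)=Q+e^sD(z),\qquad u(-\infty)=\mathbf 1.
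\end{equation}
Moreover, $L(z)=e^{\kappa\langle a,z\rangle}(u(0),\mathbf 1)$.

For $z=x\in C$ we have $u>0$ and $u_\id'\geq-\kappa\gamma u_\id$. Together with \eqref{bound}, this gives
\begin{equation}\label{hull}
\lim_{t\to\infty}t^{-1}\log L(tx)=\langle\kappa a,x\rangle\qquad(x\in C).
\end{equation}

For real $z$, the matrix $H(s,z)$ is symmetric and irreducible, with nonpositive entries off the diagonal. So its lowest eigenvalue $\lambda(s,z)$ is simple and has a positive unit eigenvector $v(s,z)$. As $s\to-\infty$, we have $\lambda=O(e^s)$ and $v\to\mathbf 1$. Define
$$\varphi(z)=\langle a,z\rangle-\int_{-\infty}^0\lambda(s,z)\,ds,\qquad A(z)=(v(0,z),\mathbf 1)\in[\,|W|^{-1/2},1].$$
Both functions are $W$-invariant, because replacing $z$ by $wz$ conjugates $H(s,z)-e^s\langle a,z\rangle$ by a permutation matrix.

\begin{lemma}\label{dw}
For $x\in C$, $z\in\fa$ and $w\in W$, we have $|d_w(z)|\leq K(1+d_w(x))|z|_x$.
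\end{lemma}

\begin{proof}
Let $\varpi$ be an element of the basis dual to $\Delta$. Suppose that $\alpha(\xi)\geq0$ for all roots $\alpha$ with $\alpha(\varpi)>0$. The stabilizer of $\varpi$ permutes these roots and is generated by the simple reflections fixing $\varpi$, so it contains an element which moves $\xi$ into $C$. Hence $\langle\varpi-w\varpi,\xi\rangle\geq0$. By Farkas' lemma, $\varpi-w\varpi$ is a nonnegative combination of the roots with $\alpha(\varpi)>0$.

Expanding $a$ in the dual basis, we get $a-wa=\sum_{\alpha\in R_+}t_\alpha\alpha$ with $0\leq t_\alpha\leq K\alpha(a)$. Therefore
\[|d_w(z)|\leq\sum_{\alpha(a)>0}t_\alpha\Bigl(\frac1{\alpha(a)}+\alpha(x)\Bigr)|z|_x\leq(K+d_w(x))|z|_x.\qedhere\]
\end{proof}

\begin{lemma}\label{spectral}
Let $x\in C$ and $s\leq0$. Then $v_\id(s,x)\geq c$, and the two lowest eigenvalues of $H(s,x)$ differ by at least $c$. Moreover, there is $\varepsilon_0=\varepsilon_0(R,\Theta)>0$ such that for $z\in\fa$ with $|z|_x\leq\varepsilon_0$ and $0\leq t\leq1$,
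$$|\partial_t^j\varphi(x+tz)|\leq K|z|_x^j\quad(j=2,3),\qquad|\partial_t\log A(x+tz)|\leq K|z|_x.$$
\end{lemma}

\begin{proof}
We compactify the family of matrices $H$. Let $\mathcal H$ be the compact set of diagonal matrices $\eta$ with entries $\eta_w\in[0,1]$ which are nonincreasing in the Bruhat order and satisfy $\eta_\id=1$. As $Q$ is positive semidefinite, the symmetric matrix
$$G(\eta,q)=\eta(1+Q\eta)^{-1}=(1+\eta Q)^{-1}\eta$$
is defined and smooth near $\mathcal H\times\{1\leq q\leq\Theta\}$.

For $\eta\in\mathcal H$ let $U=\{w:\eta_w>0\}$. Then $G$ vanishes outside the block $U\times U$, and on this block it is the inverse of $Q|_{U\times U}+(\eta|_U)^{-1}$. Each element of $U$ is joined to $\id$ within $U$ by simple reflections, so this inverse has strictly positive entries. By the Perron--Frobenius theorem, the largest eigenvalue $g$ of $G$ is positive and simple, and it has a unit eigenvector whose $\id$-component is positive. By compactness, $g$, the gap below $g$ and this component are bounded below, and $1/g$ and the eigenvector have bounded derivatives up to order three on a fixed neighborhood of $\mathcal H\times\{1\leq q\leq\Theta\}$.

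Now put $\eta_w=(1+e^sd_w(x+tz))^{-1}$. For $t=0$ we have $\eta\in\mathcal H$ by \eqref{bruhat}. If $\varepsilon_0$ is small, Lemma \ref{dw} gives $1+e^sd_w(x+tz)\geq\frac12(1+e^sd_w(x))$ and
$$|\partial_t^j\eta_w|\leq K|z|_x^j\,\theta_w(s)\quad(j=1,2,3),\qquad\theta_w(s)=\frac{e^s(1+d_w(x))}{(1+e^sd_w(x))^2}\leq1.$$
In particular, $\eta$ stays in the above neighborhood. Since $G=(1+H(s,x+tz))^{-1}$ is positive definite, $\lambda=1/g-1$, and the eigenvector is $v$. This proves the claims on $v_\id$, on the gap and on $A$. The chain rule gives $|\partial_t^j\lambda|\leq K|z|_x^j\sum_w\theta_w(s)$ for $j=1,2,3$. As $\int_{-\infty}^0\theta_w\,ds=1$, the claim on $\varphi$ follows.
\end{proof}

\begin{lemma}\label{uphill}
Let $x\in C$, and let $u\neq0$ be any nonnegative solution of $u'=-\kappa H(\cdot\,,x)u$ on an interval $[s_0-1/\kappa,s_0]$. Then $u_\id(s_0)\geq c\|u(s_0)\|$.
\end{lemma}

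\begin{proof}
Enumerate $W=\{w_1,w_2,\ldots\}$ by increasing $d_w(x)$, breaking ties by length. By \eqref{bruhat}, $w_1=\id$, and each $w_{j+1}$ equals $\sigma_\alpha w_i$ for some root $\alpha$ and some $i\leq j$. Put $p=u/\sum_wu_w$ and $P_j=\sum_{i\leq j}p_{w_i}$. In the variable $\tau=\kappa(s-s_0)+1\in[0,1]$,
$$\partial_\tau p_w=-(Qp)_w+e^s(\bar d-d_w(x))p_w,\qquad\bar d=\sum_wd_w(x)p_w.$$
By the choice of the enumeration, the last term has a nonnegative sum over $w_1,\ldots,w_j$. Thus
$$\partial_\tau P_j\geq-\gamma P_j+p_{w_{j+1}}=-(\gamma+1)P_j+P_{j+1}.$$
Starting from $P_{|W|}=1$, successive integration yields $P_1\geq e^{-\gamma-1}/(|W|-1)!$ at $\tau=1$.
\end{proof}

The next lemma is an adiabatic approximation for the system \eqref{ode}.

\begin{lemma}\label{adiabatic}
For all $x\in\fa$, we have $\,|\log L(x)-\kappa\varphi(x)-\log A(x)|\leq K\kappa^{-1/2}$.
\end{lemma}

\begin{proof}
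We may assume that $x\in C$. Primes denote derivatives in $s$, and integrals are over $]-\infty,0]$. We have $0\leq\lambda\leq H_{\id,\id}=\gamma$ and $H''=H'\geq0$. Differentiation of $Hv=\lambda v$ gives
$$\lambda'=(v,H'v)\geq0,\qquad\lambda''=\lambda'-2(v',(H-\lambda)v').$$
Since $v'\perp v$, the spectral gap implies
\begin{equation}\label{vprime}
c\int\|v'\|^2\,ds\leq\lambda(0)-\lambda'(0)\leq\gamma.
\end{equation}
Write the solution of \eqref{ode} as $u=\beta(v+r)$ with $\beta=(u,v)$ and $r\perp v$. Then $\beta(-\infty)=1$ and $r(-\infty)=0$. Lemmas \ref{spectral} and \ref{uphill} show that $\beta\geq c\|u\|$, whence $\|r\|\leq K$. From \eqref{ode},
$$(\log\beta)'=-\kappa\lambda+(r,v'),\qquad r'=-\kappa(H-\lambda)r-v'-(r,v')(v+r).$$
The second equation and the spectral gap give
$$(\|r\|^2)'\leq-2c\kappa\|r\|^2+K\|r\|\,\|v'\|\leq-c\kappa\|r\|^2+K\kappa^{-1}\|v'\|^2.$$
By \eqref{vprime}, $\|r(0)\|^2\leq K/\kappa$ and $\int\|r\|^2ds\leq K/\kappa^2$. The first equation and the Cauchy--Schwarz inequality now yield $|\log\beta(0)+\kappa\int\lambda\,ds|\leq K/\kappa$.

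Finally, $(u(0),\mathbf 1)/\beta(0)=A(x)+(r(0),\mathbf 1)$. This number is at least $|W|^{-1/2}$, because $u>0$ and $\beta\leq\|u\|$. Hence its logarithm differs from $\log A(x)$ by at most $K\|r(0)\|$. As $\kappa\geq1/\Theta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimates}]
(a) Note that $d_{\sigma_\alpha}(z)=\alpha(a)\alpha(z)$. Choose $\alpha\in R_+$ such that
$$Y:=\frac{|d_{\sigma_\alpha}(y)|}{1+d_{\sigma_\alpha}(x)}\geq|R_+|^{-1/2}\,|y|_x.$$
For integers $j\geq0$ put $s_j=-\log(1+d_{\sigma_\alpha}(x))-j/\kappa$ and $Y_j=Ye^{-j/\kappa}$. Let $U_j^y$ be the propagator of \eqref{ode} from $s_{j+1}$ to $s_j$ for $z=x+iy$, and let $U_j=U_j^0$. Then
\begin{equation}\label{Unorm}
\|U_j\|\leq\exp\Bigl(-\kappa\int_{s_{j+1}}^{s_j}\lambda(s,x)\,ds\Bigr)\leq1.
\end{equation}
Use the time $\tau=\kappa(s-s_{j+1})\in[0,1]$, and iterate Duhamel's formula with respect to the off-diagonal part of $Q$. This expresses each entry of $U_j^y$ as an integral over paths $w(\tau)$ in $W$. The measure on paths is positive and independent of $y$, and the integrand is $e^{-i\vartheta}$ with $\vartheta=\int_0^1e^sd_{w(\tau)}(y)\,d\tau$. In particular, $|U_j^y|\leq U_j$ entrywise.

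For the $(\id,\id)$-entry we can do better. The constant path has mass $e^{-\gamma}$ and $\vartheta=0$. The paths $\id\to\sigma_\alpha\to\id$ with jump times $\tau_1<\tau_2$ have density at least $e^{-\gamma-1}$. On these paths $\vartheta$ vanishes for $\tau_2=\tau_1$, and $e^{-\Theta}Y_j\leq|\partial\vartheta/\partial\tau_2|\leq Y_j$. The difference $(U_j)_{\id,\id}^2-|(U_j^y)_{\id,\id}|^2$ is the integral of $1-\cos(\vartheta-\tilde\vartheta)$ over all pairs of paths. It is therefore at least
$$2e^{-2\gamma-1}\iint_{0<\tau_1<\tau_2<1}(1-\cos\vartheta)\,d\tau_1d\tau_2\,\geq\, c\min(1,Y_j^2).$$
With $\Pi$ the projection onto the $\id$-coordinate, we conclude that
$$|U_j^y|\leq U_j-\varepsilon_j\Pi\quad\text{entrywise},\qquad\varepsilon_j=c\min(1,Y_j^2).$$

Let $u$ solve \eqref{ode} for $z=x+iy$, and put $f=U_{j+1}|u(s_{j+2})|$. Lemma \ref{uphill} gives $f_\id\geq c\|f\|$, and $(U_jf)_\id\geq e^{-\gamma}f_\id$. Thus
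$$\|u(s_j)\|^2\leq\|(U_j-\varepsilon_j\Pi)f\|^2\leq\|U_jf\|^2-\frac{\varepsilon_j}{|W|}f_\id\,(U_jf)_\id\leq(1-c\varepsilon_j)\|U_jf\|^2.$$
We apply this for all even $j$, together with \eqref{Unorm} and its analogue on $[s_0,0]$. Since
$$\sum_{j\text{ even}}\min(1,Y_j^2)\geq\int_0^\infty\frac{Y^2e^{-4t/\kappa}}{1+Y^2e^{-4t/\kappa}}\,dt=\frac\kappa4\log(1+Y^2),$$
we obtain $|L(x+iy)|\leq e^{\kappa\varphi(x)}(1+|y|_x^2)^{-c\kappa}$. By Lemma \ref{adiabatic}, the characteristic function $\chi(y)=L(x+iy)/L(x)$ therefore satisfies
$$|\chi(y)|\leq Ke^{-cF},\qquad F=\kappa\log(1+|y|_x^2).$$

It remains to remove the factor $K$, which we do by an argument of Cram\'er. Put $\rho=\sqrt\kappa\,|y|_x$, so that $\Theta^{-1}\log(1+\Theta\rho^2)\leq F\leq\rho^2$. There is $\rho_0=\rho_0(R,\Theta)$ such that $|\chi(y)|\leq e^{-cF/2}\leq\frac12$ for $\rho\geq\rho_0$. For $0<\rho<\rho_0$, choose an integer $l$ with $\rho_0\leq2^l\rho<2\rho_0$. The general inequality $1-|\chi(2y)|^2\leq4(1-|\chi(y)|^2)$ then gives $1-|\chi(y)|^2\geq\frac34\cdot4^{-l}\geq c\rho^2\geq cF$. This proves (a).

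\smallskip
(b), (c) The lower bound in (b) follows from (a) as $y\to0$. Now fix $z$ with $\kappa|z|_x^2=1$. Let $\xi$ be a random vector with Laplace transform $L(x+\cdot\,)/L(x)$, and put $X=\langle\xi-\kappa\nabla\varphi(x),z\rangle$. By Lemmas \ref{spectral} and \ref{adiabatic},
\begin{equation}\label{mgf}
\Bigl|\log\mathbb E\,e^{tX}-\frac{\varsigma t^2}2\Bigr|\leq K\,\frac{1+|t|^3}{\sqrt\kappa}\qquad(|t|\leq\varepsilon_0\sqrt\kappa),
\end{equation}
where $\varsigma=\kappa\,\partial_z^2\varphi(x)$ satisfies $|\varsigma|\leq K$. With $t_0=\varepsilon_0/\sqrt\Theta$ this gives $\mathbb E\,e^{t_0|X|}\leq K$. Hence $\operatorname{Var}X\leq K$, which is the upper bound in (b). It also follows that the remainder
$$\mathcal R(t)=\log\mathbb E\,e^{tX}-t\,\mathbb EX-\tfrac12t^2\operatorname{Var}X$$
is at most $K|t|^3$ in modulus for $|t|\leq t_0/2$.

For (c) we have to show that $|\mathcal R(t)|\leq\varepsilon t^2$ if $|t|\leq\min(\rho,\delta\sqrt\kappa)$. By the preceding bound this holds for $|t|\leq t_1$, with some $t_1=t_1(R,\Theta,\varepsilon)>0$. In the remaining range we have $\kappa\geq t_1^2/\delta^2$. So it suffices to show that $\sup_{|t|\leq\rho}|\mathcal R(t)|\to0$ along every sequence of data with $\kappa\to\infty$, and we may assume that $\varsigma$ converges. By \eqref{mgf}, the moment generating functions then converge locally uniformly on $\mathbb R$ to that of a centered Gaussian. This implies $\mathbb EX\to0$ and $\operatorname{Var}X-\varsigma\to0$, and the claim follows.
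\end{proof}

\section{Inversion of the Dunkl transform on tubes}\label{tubes}

The contour in the inverse Dunkl transform cannot be shifted directly, because $\omega_k$ is not analytic and $J_k$ grows in all real directions. In this section we construct a replacement for both near a given face of $C$. Throughout, $0\leq k\leq\Theta$. We put $\Gamma=\Theta|R_+|$ and fix an integer $p>n+2\Gamma+1$.

Let $b,x_0\in C$ and $I=\{\alpha\in\Delta:\alpha(x_0)=0\}$. Denote by $R_I$ and $W_I$ the parabolic subsystem and subgroup generated by $I$. Let $E^I$, $J^I$ and $\omega^I$ be the Dunkl kernel, the Bessel function and the weight of $(R_I,k)$ on $\fa$. Further, put $R^I=R_+\setminus R_I$ and
$$\mathcal T=\{z\in\fa_{\mathbb C}:\re\alpha(z)>\tfrac12\alpha(x_0)\text{ for all }\alpha\in R^I\},\qquad\pi(z)=\prod_{\alpha\in R^I}\alpha(z)^{k_\alpha},$$
with principal branches on $\mathcal T$. The large parameter is
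$$\Lambda=\min_{\alpha\in\Delta\setminus I}\alpha(b)\,\alpha(x_0),$$
where $\Lambda=\infty$ if $I=\Delta$.

\begin{proposition}\label{inversion}
If $\Lambda\geq16\Gamma^2$, then there is a holomorphic function $\mathcal J$ on $\mathcal T$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $|\mathcal J(z)-J^I(b,-z)|\leq K\Lambda^{-1/2}\max_{w\in W_I}e^{-\langle wb,\re z\rangle}$ for all $z\in\mathcal T$.
\item[\rm(b)] The functional
$$\mathcal E(f)=\int_\fa(\mathcal Lf\cdot\mathcal J\cdot\pi)(x_0+iy)\,\omega^I(y)\,dy$$
vanishes on all $W$-invariant $f\in\mathcal F_p$ with $f(b)=0$.
\end{enumerate}
\end{proposition}

Thus $\mathcal E$ is a multiple of the evaluation at $b$. The value of the factor will not be needed.

\begin{proof}
\emph{Step 1: a decaying solution of the system \eqref{KZ}.} The commuting operators $\widetilde\nabla_\xi=\pi\nabla_\xi\pi^{-1}$ are given by
\begin{equation}\label{tilde}
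\begin{split}
(\widetilde\nabla_\xi\psi)_w=\partial_\xi\psi_w+\langle wb,\xi\rangle\psi_w&+\sum_{\alpha\in R_I\cap R_+}k_\alpha\frac{\alpha(\xi)}{\alpha(z)}(\psi_w-\psi_{\sigma_\alpha w})\\
&-\sum_{\alpha\in R^I}k_\alpha\frac{\alpha(\xi)}{\alpha(z)}\,\psi_{\sigma_\alpha w}.
\end{split}
\end{equation}
Put $h^0_w(z)=E^I(-wb,z)$ for $w\in W_I$, and $h_w^0=0$ otherwise. Then $h^0$ is annihilated by the first three terms of \eqref{tilde}. If $I=\Delta$, we take $\psi=h^0$ and $\mathcal J=J^I(b,-\,\cdot\,)$ and proceed to Step 2. So let $I\neq\Delta$.

For $z\in\mathcal T$ and $h(t)=e^{t\langle b,x_0\rangle}\psi(z+tx_0)$, the equation $\widetilde\nabla_{x_0}\psi=0$ becomes
\begin{equation}\label{ray}
h_w'=g_wh_w+(B(t)h)_w,\qquad(B(t)h)_w=\sum_{\alpha\in R^I}\frac{k_\alpha\,\alpha(x_0)}{\alpha(z+tx_0)}\,h_{\sigma_\alpha w},
\end{equation}
with $g_w=\langle b-wb,x_0\rangle$. For $w\in W_I$ we have $g_w=0$, and $(Bh)_w$ involves only components outside $W_I$. Each $w\notin W_I$ dominates some $\sigma_\alpha$ with $\alpha\in\Delta\setminus I$ in the Bruhat order, so $g_w\geq\Lambda$ by \eqref{bruhat}. For $t\geq0$, the operator $B(t)$ has norm at most $2\Gamma/(1+t)$ with respect to the maximum norm. Consider the integral equation
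\begin{equation}\label{volterra}
h_w(t)=h_w^0(z)-\int_t^\infty e^{-g_w(s-t)}(B(s)h(s))_w\,ds
\end{equation}
in the Banach space of continuous functions on $[0,\infty[$ with the norm
$$\sup_{t\geq0}\,\max\Bigl(\max_{w\in W_I}|h_w(t)|,\ \sqrt\Lambda\,(1+t)\max_{w\notin W_I}|h_w(t)|\Bigr).$$
By the facts just listed, the integral operator has norm at most $2\Gamma/\sqrt\Lambda\leq\frac12$. The Neumann series therefore gives a solution $h(t,z)$ which is holomorphic in $z\in\mathcal T$, tends to $h^0(z)$ locally uniformly as $t\to\infty$, and satisfies
\begin{equation}\label{error}
\max_w|h_w(0,z)-h_w^0(z)|\leq4\Gamma\Lambda^{-1/2}\max_w|h_w^0(z)|.
\end{equation}

Any solution of \eqref{ray} which tends to $0$ as $t\to\infty$ vanishes identically. Indeed, being bounded, its components outside $W_I$ satisfy the homogeneous version of \eqref{volterra} and are thus $O(1/t)$. The other components then satisfy it as well, and the contraction estimate applies.

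Put $\psi(z)=h(0,z)$. Since $h^0(z+tx_0)=e^{-t\langle b,x_0\rangle}h^0(z)$, this uniqueness statement gives $h(t,z)=e^{t\langle b,x_0\rangle}\psi(z+tx_0)$. Hence $\widetilde\nabla_{x_0}\psi=0$. For any $\xi\in\fa$, the function $\phi=\widetilde\nabla_\xi\psi$ then satisfies $\widetilde\nabla_{x_0}\phi=0$ at the regular points of $\mathcal T$. So $e^{t\langle b,x_0\rangle}\phi(z+tx_0)$ solves \eqref{ray}. It tends to $0$, because $h(t,\cdot\,)\to h^0$ together with its derivatives, and the coefficients in the last sum of \eqref{tilde} tend to $0$. Consequently $\widetilde\nabla_\xi\psi=0$ for all $\xi$.

We define $\mathcal J=|W_I|^{-1}\sum_{w\in W}\psi_w$. Then (a) follows from \eqref{error} and \eqref{bound}.

\smallskip
\emph{Step 2: integration by parts.} We work on the slice $z=x_0+iy$, where $\partial_\xi$ stands for $-i$ times the derivative in $y$. By \eqref{error} and \eqref{bound}, $\psi$ is bounded on this slice. Put $\Psi=\psi/\pi$ and $\Omega=\pi(z)^2\omega^I(y)$. Off the hyperplanes of $R_I$,
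$$\nabla_\xi\Psi=0,\qquad\partial_\xi\Omega=2\,\Omega\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(\xi)}{\alpha(z)}.$$
Let $g\in\mathcal F_{p-1}$ and $\eta\in\fa$, and set
$$F_w(z)=\mathcal Lg(w^{-1}z),\qquad F_w^\eta(z)=\mathcal L\bigl(\langle\,\cdot-b,\eta\rangle g\bigr)(w^{-1}z).$$
The eigenvalue equation for $E_k$ gives
$$F_w^\eta=\partial_{w\eta}F_w-\langle b,\eta\rangle F_w+\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(w\eta)}{\alpha(z)}(F_w-F_{\sigma_\alpha w}).$$
Combining these three identities, we find
$$\partial_{w\eta}(F_w\Psi_w\Omega)=F_w^\eta\Psi_w\Omega+\Omega\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(w\eta)}{\alpha(z)}\bigl(F_{\sigma_\alpha w}\Psi_w+F_w\Psi_{\sigma_\alpha w}\bigr).$$
The summand for $\alpha$ changes sign under $w\mapsto\sigma_\alpha w$. Therefore
$$\sum_{w\in W}F_w^\eta\Psi_w\Omega=\sum_{w\in W}\partial_{w\eta}(F_w\Psi_w\Omega).$$
The weight $\omega^I$ belongs to $W^{1,1}_{\rm loc}(\fa)$, so this identity holds in the sense of distributions. By \eqref{Ldecay} and the choice of $p$, the left side and the functions $F_w\Psi_w\Omega$ are integrable. An integrable divergence of an integrable vector field has integral zero. Thus
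$$\int_\fa\,\sum_{w\in W}\mathcal Lf(w^{-1}z)\,\psi_w(z)\,\pi(z)\,\omega^I(y)\,dy=0$$
for $f=\langle\,\cdot-b,\eta\rangle g$. By Hadamard's lemma and a cutoff, every $f\in\mathcal F_p$ with $f(b)=0$ is a finite sum of such functions. If $f$ is $W$-invariant, then so is $\mathcal Lf$, and we obtain (b).
\end{proof}

\section{A positivity criterion}\label{criterion}

Let $\mu$ be a $W$-invariant probability measure on $\fa$ with compact support, whose convex hull $P$ has interior points. Let $L(z)=\int e^{\langle\xi,z\rangle}d\mu(\xi)$. As before, $M(x)$ and $\Sigma(x)>0$ denote the gradient and the Hessian of $\log L$ at $x\in\fa$. They are the mean and the covariance of the tilted measure $e^{\langle\xi,x\rangle}d\mu(\xi)/L(x)$. After standardization, this measure has the Laplace transform
$$\Phi_x(u)=\frac{L(x+\Sigma(x)^{-1/2}u)}{L(x)}\,e^{-\langle M(x),\Sigma(x)^{-1/2}u\rangle}\qquad(u\in\fa_{\mathbb C}).$$
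We call a sequence $(\mu_l)$ of such measures \emph{uniformly Gaussian} if the following two conditions hold.
\begin{enumerate}
\item[(G1)] As $l\to\infty$, we have $\Phi_{l,x}(u)\to e^{|u|^2/2}$, uniformly in $x\in\fa$ and locally uniformly in $u\in\fa$.
\item[(G2)] For each $r>0$ there is $K_r$ such that, for all sufficiently large $l$, we have $|\Phi_{l,x}(iu)|\leq K_r(1+|u|)^{-r}$ for all $x,u\in\fa$.
\end{enumerate}
Since $|\Phi_x(u)|\leq\Phi_x(\re u)$, Vitali's theorem extends (G1) to convergence towards $e^{\langle u,u\rangle/2}$ on compact subsets of $\fa_{\mathbb C}$, with all derivatives.

\begin{theorem}\label{crit}
Let $(\mu_l)$ be uniformly Gaussian, and let $k_l$ be multiplicities with $0\leq k_l\leq\Theta$. Then for all sufficiently large $l$,
$$L_l(z)=\int_\fa J_{k_l}(b,z)\,S_l(b)\,\omega_{k_l}(b)\,db\qquad(z\in\fa_{\mathbb C})$$
with a continuous $W$-invariant function $S_l$ which is strictly positive in the interior of $P_l$ and vanishes elsewhere.
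\end{theorem}

\begin{proof}
We suppress the index $l$.

\smallskip
\emph{Step 1: the density.} By (G2) at $x=0$, for large $l$ the function $(1+|y|)^{p+2\Gamma}L(iy)$ is integrable. Hence
$$S(b)=c_k^{-2}\int_\fa L(iy)E_k(b,-iy)\,\omega_k(y)\,dy$$
is a real, $W$-invariant $C^p$-function. Convolving $\mu$ with a smooth approximate identity and applying the Paley--Wiener theorem for balls, we see that $S$ has compact support. So $S\in\mathcal F_p$, and $\mathcal LS=L$ by the inversion theorem. This is the stated integral formula, and it gives $\int S\omega_k=1$. Likewise, $\mu$ has a $C^p$-density supported in $P$, so that for fixed $l$,
\begin{equation}\label{PW}
L(z)=O\Bigl((1+|z|)^{-p}\exp\max_{\xi\in P}\langle\xi,\re z\rangle\Bigr)\qquad(z\in\fa_{\mathbb C}).
\end{equation}

\smallskip
\emph{Step 2: $S$ vanishes outside $P$.} Here $l$ is fixed. It suffices to consider $b\notin P$ in the interior of $C$. As $P$ is convex and $W$-invariant, there is $x_0$ in the interior of $C$ with $\langle b,x_0\rangle>\max_{\xi\in P}\langle\xi,x_0\rangle$. After multiplying $x_0$ by a large number, Proposition \ref{inversion} applies with $I=\emptyset$ and gives $|e^{\langle b,z\rangle}\mathcal J(z)-1|\leq\frac12$ on $\mathcal T$. By \eqref{Ldecay} and Cauchy's theorem, the real part $x_0$ of the contour in $\mathcal E$ may be replaced by any point of $\mathcal T\cap\fa$. Taking $tx_0$ with $t\to\infty$, we deduce from \eqref{PW} that $\mathcal E(S)=0$.

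Next let $f_t=e^{-t|\,\cdot\,|^2/2}$ with $t$ large, and use the contour $z=tb+i\sqrt t\,u$. By \eqref{gauss}, $\mathcal E(f_t)$ is a positive multiple of
$$\int_\fa e^{-|u|^2/2}\,e^{\langle b,z\rangle}\mathcal J(z)\,\frac{\pi(z)}{\pi(tb)}\,du.$$
This integral has positive real part for large $t$, by dominated convergence. Proposition \ref{inversion}(b), applied to $f_t(b)S-S(b)f_t$, now shows that $S(b)=0$.

\smallskip
The interior of $P$ is connected and $\int S\omega_k=1$. So it remains to prove that for large $l$, the function $S$ has no zero in this interior. Suppose that along a subsequence there are zeros $b=b_l$ in the interior of $P$. We may assume that $b\in C$.

\smallskip
\emph{Step 3: choice of the face.} The function $\log L-\langle b,\cdot\,\rangle$ tends to $+\infty$ at infinity. It does not increase if its argument is replaced by the $W$-conjugate in $C$. Hence it has a minimum at some $x_*\in C$, and $M(x_*)=b$.

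Put $\|z\|_x=|\Sigma(x)^{1/2}z|$. For two sequences of points, write $x\sim x'$ if $\|x'-x\|_x$ is bounded as $l\to\infty$. By (G1) and its differentiated form, $x\sim x'$ implies that
\begin{equation}\label{close}
\|\cdot\|_{x'}=(1+o(1))\|\cdot\|_x,\qquad\Sigma(x')^{-1/2}\bigl(M(x)-M(x')\bigr)=O(1).
\end{equation}
In particular, $\sim$ is an equivalence relation. Its classes are convex, and $x\sim x'$ implies $wx\sim wx'$ for $w\in W$.

The convex functions $\log\Phi_{x_*}$ converge locally uniformly to $|u|^2/2$. Therefore $x_*\sim x'$ holds exactly if
$$\log L(x')-\log L(x_*)-\langle b,x'-x_*\rangle$$
is bounded. For $x'=\sigma_\alpha x_*$ this quantity equals $\alpha(b)\alpha(x_*)$. Thus
\begin{equation}\label{reflect}
x_*\sim\sigma_\alpha x_*\quad\Longleftrightarrow\quad\alpha(b)\alpha(x_*)\text{ is bounded.}
\end{equation}

After passing to a subsequence, there is $I\subseteq\Delta$ such that $\alpha(b)\alpha(x_*)$ is bounded for $\alpha\in I$ and tends to $\infty$ for $\alpha\in\Delta\setminus I$. By \eqref{reflect}, $x_*\sim wx_*$ for all $w\in W_I$, and hence
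$$x_0:=\frac1{|W_I|}\sum_{w\in W_I}wx_*\ \sim\ x_*.$$

Now let $\alpha\in R^I=R_+\setminus R_I$. Then $\alpha(b)\alpha(x_*)\to\infty$, since $\alpha$ involves a simple root outside $I$. The $\|\cdot\|_{x_*}$-distance from $x_*$ to the hyperplane $\alpha^\perp$ tends to $\infty$ as well. Otherwise, along a subsequence there would be $x'\in\alpha^\perp$ with $x_*\sim x'=\sigma_\alpha x'\sim\sigma_\alpha x_*$, contrary to \eqref{reflect}. This means that $|\alpha(z)|\leq o(1)\,\alpha(x_*)\|z\|_{x_*}$, uniformly in $z\in\fa$. Taking $z=x_0-x_*$ gives $\alpha(x_0)/\alpha(x_*)\to1$.

We conclude that for large $l$, the point $x_0$ lies in $C$, and the simple roots vanishing on it are exactly those in $I$. Moreover, in the notation of Section \ref{tubes},
\begin{equation}\label{far}
\Lambda\to\infty,\qquad|\alpha(y)|\leq o(1)\,\alpha(x_0)\|y\|_{x_0}\quad(\alpha\in R^I,\ y\in\fa).
\end{equation}

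\smallskip
\emph{Step 4: the saddle point integral.} By Proposition \ref{inversion}(b), $\mathcal E(S)=0$ for large $l$. We evaluate this integral asymptotically. Put $\Sigma=\Sigma(x_0)$, $M=M(x_0)$ and $\zeta=\Sigma^{-1/2}(b-M)$. Then $\zeta$ is bounded by \eqref{close}.

Since $W_I$ fixes $x_0$, it fixes $M$ and commutes with $\Sigma$. Each root of $R_I$ is thus an eigenvector of $\Sigma$. So $\Sigma$ is scalar on the span of each irreducible component of $R_I$, and it preserves $R_I^\perp$. For $y=\Sigma^{-1/2}u$ and $z=x_0+iy$, it follows that $\omega^I(y)$ is a positive constant multiple of $\omega^I(u)$, and that
$$J^I(b,-z)=e^{-\langle b,x_0\rangle-i\langle M,y\rangle}J^I(\zeta,-iu),\qquad L(z)=L(x_0)\,e^{i\langle M,y\rangle}\,\Phi_{x_0}(iu).$$
By Proposition \ref{inversion}(a), $\mathcal E(S)$ is therefore a positive multiple of
$$\int_\fa\Phi_{x_0}(iu)\,\Bigl(J^I(\zeta,-iu)+O(\Lambda^{-1/2})\Bigr)\,\frac{\pi(z)}{\pi(x_0)}\,\omega^I(u)\,du,$$
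where the error term is uniform in $u$.

By \eqref{far}, the quotient $\pi(z)/\pi(x_0)$ tends to $1$ for each $u$ and is bounded in modulus by $(1+|u|)^\Gamma$. Further, $|J^I(\zeta,-iu)|\leq1$ and $\omega^I(u)\leq K(1+|u|)^{2\Gamma}$. Using (G1), (G2), dominated convergence and \eqref{gauss} for $R_I$, we see that the integral equals
$$\int_\fa e^{-|u|^2/2}J^I(\zeta,-iu)\,\omega^I(u)\,du+o(1)=e^{-|\zeta|^2/2}\int_\fa e^{-|u|^2/2}\omega^I(u)\,du+o(1).$$
This stays away from $0$, since $\zeta$ is bounded and $0\leq k\leq\Theta$. We have reached a contradiction.
\end{proof}

\section{Positive Sonine and product formulas}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness holds because a bounded measure is determined by its Dunkl transform \cite[Theorem 2.6]{RV1}. For existence, we use the factorization of the Bessel functions. The factor belonging to $R^\perp$ is represented by a point measure, and so is each irreducible component on which all $a_j$ vanish. Condition \eqref{feller} passes to the components. We may therefore assume that $R$ is irreducible and spans $\fa$, and that all $a_j$ are nonzero.

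Suppose that no number $N$ has the required property. Then there is a sequence of data $(\kappa,k,k',a_1,\ldots,a_m)$ which satisfy \eqref{feller} with $N\to\infty$ and for which the conclusion fails. Put $L_j=J_{k'}(a_j,\cdot\,)$. The product $L=L_1\cdots L_m$ is the Laplace transform of a $W$-invariant probability measure $\mu$, and by \eqref{hull} the convex hull of its support is $P$. We show that these measures are uniformly Gaussian. Theorem \ref{crit} then gives a contradiction.

By $W$-invariance it suffices to consider base points $x\in C$. We apply Section \ref{single} to $L_j$, with $q=k'/\kappa$ and $a=a_j/\kappa$, and denote the corresponding norm by $|\cdot|_{x,j}$. Put $[z]^2=\kappa\sum_j|z|_{x,j}^2$. By Proposition \ref{estimates}(b),
\begin{equation}\label{equiv}
c\,[z]^2\leq\langle\Sigma(x)z,z\rangle\leq K[z]^2.
\end{equation}

The key observation is that \eqref{feller} persists under tilting. Fix $\alpha\in R_+$, and put $t_j=\alpha(a_j)/\kappa$ and $f(t)=t/(1+t\alpha(x))$. Since $f$ increases while $f(t)/t$ does not, \eqref{feller} implies $\kappa\sum_jf(t_j)^2\geq N\max_jf(t_j)^2$. Multiplying by $\alpha(z)^2$ and summing over $\alpha$, we get
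\begin{equation}\label{negligible}
|z|_{x,j}^2\leq[z]^2/N\qquad(1\leq j\leq m).
\end{equation}

Now let $z=\Sigma(x)^{-1/2}u$ with $u\in\fa$, so that $c|u|\leq[z]\leq K|u|$ by \eqref{equiv}. Let $\varepsilon>0$, and let $u$ range over a bounded set. By \eqref{negligible}, Proposition \ref{estimates}(c) applies to every factor once $N$ is large, independently of $x$. Summation over $j$ gives
$$\bigl|\log\Phi_x(u)-\tfrac12|u|^2\bigr|\leq\varepsilon[z]^2\leq K\varepsilon|u|^2.$$
This proves (G1).

Since $\log(1+t)/t$ decreases, \eqref{negligible} also yields
$$\kappa\sum_j\log(1+|z|_{x,j}^2)\geq N\log(1+[z]^2/N).$$
Together with Proposition \ref{estimates}(a), this shows that
$$|\Phi_x(iu)|\leq(1+c|u|^2/N)^{-cN}.$$
The right side is nonincreasing in $N$, and (G2) follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor-sonine} and \ref{cor-product}]
For Corollary \ref{cor-sonine}, rescale $q$ so that $\min q=1$, and choose $\Theta$ with $k,q\leq\Theta$. For $m=1$, condition \eqref{feller} holds for every $a\in C$ as soon as $\kappa\geq N$. For Corollary \ref{cor-product}, take $k'=k$ and $\kappa=\min k$, choose $\Theta$ sufficiently large, and put $m_0=N/\kappa$.
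\end{proof}

Corollary \ref{cor-product} extends to sums of independent random summands.

\begin{corollary}
Let $k>0$, and let $Z$ be a compact subset of the interior of $C$. There is $m_1$ such that for all $m\geq m_1$ and all probability measures $\rho_1,\ldots,\rho_m$ on $Z$, there is a probability measure $\nu$ on $C$ with
$$\prod_{j=1}^m\int_ZJ_k(a,z)\,d\rho_j(a)=\int_CJ_k(b,z)\,d\nu(b)\qquad(z\in\fa_{\mathbb C}).$$
\end{corollary}

\begin{proof}
On $Z$, each positive root is bounded above and away from $0$. So Corollary \ref{cor-product} applies to all points of $Z^m$ once $m$ is large. The representing measures are supported in a common ball, and by uniqueness they depend weakly continuously on the point of $Z^m$. Integrate them against $\rho_1\otimes\cdots\otimes\rho_m$ and project to $C$.
\end{proof}

\begin{remark}\label{limits}
The threshold in Theorem \ref{main} cannot be chosen independently of the upper bound for $k$. Consider $B_n$ with $n\geq2$, and list the multiplicity on the roots $\pm e_i$ first. By \cite[Theorem 1.1]{RV3}, there is no positive Sonine formula for $k=(j,j)$ and $k'=(j+\frac12,j)$, however large the integer $j\geq1$ may be.

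Our proof is by compactness and gives no value for $N$. It also requires a bound on the ratios of the values of $k'$, so it does not address the conjecture in \cite[Section 4]{RV3}, where only one multiplicity is raised. We expect that the optimal $\kappa_0$ in Corollary \ref{cor-sonine} grows linearly in $k$, and that $m_0$ in Corollary \ref{cor-product} stays bounded as $k\to\infty$ along a ray.
\end{remark}

\begin{thebibliography}{JJLW}

\bibitem[AM]{AM} S. Andraus, S. Miyashita, Two-step asymptotics of scaled Dunkl processes. J. Math. Phys. 56 (2015), 103302.

\bibitem[AT]{AT} J.-Ph. Anker, B. Trojan, Optimal bounds for the Dunkl kernel in the dihedral case. arXiv:2310.14830.

\bibitem[Da]{Da} H.E. Daniels, Saddlepoint approximations in statistics. Ann. Math. Statist. 25 (1954), 631--650.

\bibitem[D1]{D1} C.F. Dunkl, Differential-difference operators associated to reflection groups. Trans. Amer. Math. Soc. 311 (1989), 167--183.

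\bibitem[D2]{D2} C.F. Dunkl, Integral kernels with reflection group invariance. Canad. J. Math. 43 (1991), 1213--1227.

\bibitem[DJO]{DJO} C.F. Dunkl, M. de Jeu, E.M. Opdam, Singular polynomials for finite reflection groups. Trans. Amer. Math. Soc. 346 (1994), 237--256.

\bibitem[GM]{GM} V. Gorin, A.W. Marcus, Crystallization of random matrix orbits. Int. Math. Res. Not. IMRN 2020, 883--913.

\bibitem[Hel]{Hel} S. Helgason, Groups and Geometric Analysis. Academic Press, 1984.

\bibitem[dJ1]{dJ1} M. de Jeu, The Dunkl transform. Invent. Math. 113 (1993), 147--162.

\bibitem[dJ2]{dJ2} M. de Jeu, Paley--Wiener theorems for the Dunkl transform. Trans. Amer. Math. Soc. 358 (2006), 4225--4250.

\bibitem[JJLW]{JJLW} Z. Jiang, N. Jing, N. Liu, X. Wang, Absolute continuity of Dunkl intertwining measures via reflection chains. arXiv:2611.38408.

\bibitem[L]{L} L. Langen, Uniform bounds on the Dunkl kernel. arXiv:2607.02176.

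\bibitem[O]{O} E.M. Opdam, Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group. Compositio Math. 85 (1993), 333--373.

\bibitem[R1]{R1} M. R\"osler, Positivity of Dunkl's intertwining operator. Duke Math. J. 98 (1999), 445--463.

\bibitem[R2]{R2} M. R\"osler, A positive radial product formula for the Dunkl kernel. Trans. Amer. Math. Soc. 355 (2003), 2413--2438.

\bibitem[R3]{R3} M. R\"osler, Bessel convolutions on matrix cones. Compos. Math. 143 (2007), 749--779.

\bibitem[RdJ]{RdJ} M. R\"osler, M. de Jeu, Asymptotic analysis for the Dunkl kernel. J. Approx. Theory 119 (2002), 110--126.

\bibitem[RV1]{RV1} M. R\"osler, M. Voit, Markov processes related with Dunkl operators. Adv. in Appl. Math. 21 (1998), 575--643.

\bibitem[RV2]{RV2} M. R\"osler, M. Voit, Sonine formulas and intertwining operators in Dunkl theory. Int. Math. Res. Not. IMRN 2021; arXiv:1902.02821.

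\bibitem[RV3]{RV3} M. R\"osler, M. Voit, Positive intertwiners for Bessel functions of type B. Proc. Amer. Math. Soc. 149 (2021); arXiv:1912.12711.

\bibitem[We]{We} D. Wei, Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity. arXiv:2609.31592.

\end{thebibliography}

\end{document}
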